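# Multiple-end solutions of Δu − u + u^p = 0 with prescribed Dancer ends of arbitrary period

Claude

*Autonomous unpublished manuscript*

**Abstract.** Del Pino, Kowalczyk, Pacard and Wei constructed positive solutions of $\Delta u-u+u^p=0$ in $\mathbb R^2$ with $2k$ ends. They assume $p\ge2$, and every end is a small perturbation of the one-dimensional soliton. We remove both restrictions. For every $p>1$ we glue any $k$ periodic solutions of Morse index one, with unrelated periods and arbitrary phases, and we prescribe the $k$ lower ends exactly. The axes follow a Toda chain with unequal masses. For $p=3$ the theorem covers every periodic solution that decays transversally.

## 1. Introduction

We study
$$\Delta u-u+u^p=0,\qquad u>0,\qquad (x,z)\in\mathbb R^2,\qquad p>1. \tag{1}$$
Let $w(x)$ be the even, positive, decaying solution of $w''-w+w^p=0$. The operator $\partial_x^2-1+pw^{p-1}$ has the simple eigenvalues $\lambda=(p-1)(p+3)/4$ and $0$, with eigenfunctions $Z=w^{(p+1)/2}$ and $w'$. The rest of its spectrum is negative. Put $T_*=2\pi/\sqrt\lambda$.

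### 1.1 Known results

Dancer [5] found $z$-periodic solutions bifurcating from $w$ at period $T_*$; see also [1]. Periodic solutions exist for every larger period [2, 4]. For very large periods they resemble rows of distant radial bumps.

For $p=3$, Wei and Yang [14, Theorems 1.1 and 1.2] classified the solutions that decay as $|x|\to\infty$ uniformly in $z$. Up to translation they are the radial ground state, $w$, and exactly one periodic solution for each least period $T>T_*$.

To my knowledge, all constructions with more than two ends use only the two extremities of this family.

- Del Pino, Kowalczyk, Pacard and Wei [6] construct solutions with $2k$ ends whose axes follow the equal-mass Toda chain. The slopes are $O(\alpha)$, and the Dancer amplitudes tend to zero with $\alpha$. The preprint assumes $p\ge2$ and the published version $p>2$.
- Malchiodi [11] constructs three-ended solutions from widely separated bumps. See [3] for related configurations.
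- Santra and Wei [13] combine a nearly flat front with a ray of widely separated bumps, for $p>2$.

For $1<p<2$, Liao and Lv [9] derive necessary balancing conditions for widely separated bumps.

### 1.2 Profiles and ends

**Definition.** A *Dancer profile* of period $T$ is a solution $U$ of (1) with the following properties.

- It is $T$-periodic and nonconstant in $z$, and even in $x$ and in $z$.
- It is nonincreasing in $|x|$ and tends to $0$ uniformly as $|x|\to\infty$.
- With $S=\mathbb R\times(0,T/2)$, the form
$$J(\psi)=\int_S|\nabla\psi|^2+(1-pU^{p-1})|\psi|^2$$
has Morse index one on $H^1(S)$.

A *profile* is a Dancer profile, or $U=w$ with $T=T_*$.

Dancer profiles exist for every $p>1$ and every $T>T_*$. Indeed, $\|\psi\|_{H^1(S)}/\|\psi\|_{L^{p+1}(S)}$ has a positive minimizer that is even in $x$ and nonincreasing in $|x|$ (see [4]; Steiner symmetrization gives compactness). A multiple of it solves (1) with Neumann conditions, has index one, and extends by reflection. It is not $w$, because for $U=w$ and $T>T_*$ the form $J$ is negative on the span of $Z$ and $Z\cos(2\pi z/T)$.

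For a profile, let $\mathcal C=\mathbb R\times(\mathbb R/T\mathbb Z)$ and
$$A=\frac1{2T}\int_{\mathcal C}e^xU^p,\qquad m=\frac1T\int_{\mathcal C}(U_x^2-U_z^2).$$
Proposition 3 shows that $m>0$. It also places $U$ in a smooth family of solutions
$$U^\beta(x,z)=P^\beta(x,\Omega(\beta)z),\qquad P^0=U,\quad \Omega(0)=1,$$
where $P^\beta$ is defined on $\mathcal C$ and $\beta\in\mathbb R^d$ is small. For a Dancer profile $d=1$. For $w$ we have $d=2$, and $\beta$ encodes the amplitude and phase of Dancer's bifurcating solutions.

For small $\eta=(\theta,\beta)$, put $\langle\theta\rangle=\sqrt{1+\theta^2}$ and
$$V(t,s;\eta)=P^\beta\Big(\frac t{\langle\theta\rangle},\,s+\frac{\Omega(\beta)\theta t}{\langle\theta\rangle}\Big),\qquad \omega(\eta)=\Omega(\beta)\langle\theta\rangle .$$
The *end with data* $(\theta,\beta,a,\sigma)$ is
$$E(x,z)=V\big(x-\theta z-a,\ \omega(\eta)z+\sigma;\ \eta\big).$$
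This is $U^\beta$ after a rigid motion that takes its axis to the line $x=\theta z+a$.

Given profiles $U_1,\dots,U_k$, consider the Toda chain
$$m_jq_j''=2A_{j-1}A_j\,e^{q_{j-1}-q_j}-2A_jA_{j+1}\,e^{q_j-q_{j+1}},\qquad 1\le j\le k. \tag{2}$$
Terms with index $0$ or $k+1$ are omitted. By Lemma 2, every solution $q(\zeta)$ has asymptotes $\nu_j^\pm\zeta+b_j^\pm$ as $\zeta\to\pm\infty$. The slopes $\nu_1^->\dots>\nu_k^-$ and the offsets $b_j^-$ can be chosen freely.

### 1.3 The theorem

Put $\mu=\frac14\min\{p-1,1\}$ and $\ell_j=(2j-k-1)\log(1/\alpha)$. For an end $E_j^\pm$ built from $U_j$, with data $(\theta_j^\pm,\beta_j^\pm,a_j^\pm,\sigma_j^\pm)$, put
$$\varepsilon_j^\pm=|\beta_j^\pm|+|\theta_j^\pm/\alpha-\nu_j^\pm|+|a_j^\pm-\ell_j-b_j^\pm| .$$

**Theorem 1.** *Let $p>1$ and $k\ge2$. Let $U_1,\dots,U_k$ be any profiles and $q$ any solution of (2). For every $\varepsilon>0$ there is $\varepsilon_0>0$ with the following property.*

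*Let $0<\alpha<\varepsilon_0$, and prescribe any ends $E_1^-,\dots,E_k^-$ with $\varepsilon_j^-<\varepsilon_0$ and arbitrary phases $\sigma_j^-$. Then there are a solution $u$ of (1) and ends $E_j^+$, with $\varepsilon_j^+<\varepsilon$ and $|\beta_j^+-\beta_j^-|\le\alpha^{\mu/2}$, such that:*

**(a)** *$\sup_x|u-\sum_jE_j^\pm|\to0$ exponentially as $z\to\pm\infty$.*

**(b)** *We have $u=\sum_ju_j$, and there are functions $f_j(z)$, $s_j(z)$ such that, on all of $\mathbb R^2$,*
$$\Big|\log\frac{u_j(x,z)}{U_j(x-f_j(z),s_j(z))}\Big|\le\varepsilon+\alpha^{\mu/2}|x-f_j(z)|,$$
$$|f_j(z)-\ell_j-q_j(\alpha z)|\le\varepsilon(1+\alpha|z|),\qquad |s_j'(z)-1|\le\varepsilon .$$

*If $q$ is even, then for every $0<\alpha<\varepsilon_0$ there is also a solution that is even in $z$ and satisfies (a) and (b) for some ends with $\varepsilon_j^\pm<\varepsilon$.*

The situation of [6] is $U_1=\dots=U_k=w$ with $p\ge2$. The new features are these.

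1. Every exponent $p>1$ is allowed.
2. The ends need not be close to $w$ or to a row of distant bumps. Any periods $T_j>T_*$ may be used, and they may be mixed with copies of $w$. For $p=3$, by [14], every nonradial solution that decays uniformly in $x$ is a translate of a profile, so all of them can be glued.
3. The lower ends are prescribed exactly. For fixed small $\alpha$ they range over an open set with $4k$ parameters. (For $w$ the phase is redundant with $\beta$.)
4. The masses may be unequal. In particular, two colliding ends need not exchange their slopes, even to leading order.

I do not claim uniqueness of $u$ or optimal rates in $\alpha$. In their regime, the rates in [6] are finer.

**Method.** We first prove that index one implies all the nondegeneracy we need. One step adapts Lin's nodal-line argument [10]. We then bend each profile by modulating its parameters, a variant of the deficiency spaces of [12]. Next we split (1) into $k$ equations coupled through one small potential, truncate the coupling, and apply a fixed point theorem. Finally, an exact momentum identity yields (2) and shows that the truncation is inactive. Such identities appear in [7], and momentum plays a similar role in soliton dynamics, for example in [8].

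## 2. The Toda chain

**Lemma 2.** *Every solution of (2) is global. As $\zeta\to\pm\infty$, the function $q_j-\nu_j^\pm\zeta-b_j^\pm$ and its derivative decay exponentially, where $\nu_1^+<\dots<\nu_k^+$ and $\nu_1^->\dots>\nu_k^-$. Each such $\nu^-$ and each $b^-\in\mathbb R^k$ arise from exactly one solution.*

*Proof.* Conservation of energy bounds $q'$, so $q$ is global. The bounded function $\sum_{i\le j}m_iq_i'$ has derivative $-2A_jA_{j+1}e^{q_j-q_{j+1}}$. Hence the velocities converge and $e^{q_j-q_{j+1}}$ is integrable. The gaps $q_{j+1}-q_j$ are Lipschitz, so they tend to $+\infty$, and $\nu_j^+\le\nu_{j+1}^+$.

Suppose that $\{i,\dots,l\}$, with $i<l$, is a maximal block with equal $\nu^+$. Its interactions with the other particles decay exponentially, so $(q_l-q_i)''\ge-Ce^{-c\zeta}$. Since $(q_l-q_i)'\to0$, we get $(q_l-q_i)'\le Ce^{-c\zeta}$. Then $q_l-q_i$ is bounded above, a contradiction. So the slopes are distinct, and the exponential asymptotics follow. The same argument works at $-\infty$.

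For the last assertion, integrate (2) twice from $-\infty$. The resulting equation for $q-\nu^-\zeta-b^-$ is a contraction in the unit ball of $L^\infty(-\infty,-R)$ when $R$ is large. ∎

## 3. Profiles are nondegenerate

Fix a profile. Let $L=\Delta-1+pU^{p-1}$, and let $K$ be its kernel in $H^2(\mathcal C)$.

**Proposition 3.**

**(a)** *Both $U$ and $|U_x|$ equal $Ae^{-|x|}(1+o(1))$ as $|x|\to\infty$, uniformly in $z$. Moreover $m>0$.*

**(b)** *For $0<|\xi|\le\pi/T$, the operator $e^{-i\xi z}Le^{i\xi z}:H^2(\mathcal C)\to L^2(\mathcal C)$ is invertible.*

**(c)** *There is a family $U^\beta$ as in §1.2, even in $x$, such that $\beta\mapsto(P^\beta\cosh x,\Omega(\beta))$ is smooth into $C_b^4(\mathcal C)\times\mathbb R$. It satisfies $P^{\bar\beta}(x,-z)=P^\beta(x,z)$ and $\Omega(\bar\beta)=\Omega(\beta)$. Here $\bar\beta=\beta$ if $d=1$, and $\bar\beta=(\beta_1,-\beta_2)$ if $d=2$.*

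**(d)** *No nonzero element of $K$ is orthogonal in $L^2(\mathcal C)$ to all of*
$$g_0=2U_{zz},\qquad g_\theta=2xU_{zz}-U_x,\qquad g_i=\big(2\partial_z\partial_{\beta_i}P^\beta+\partial_{\beta_i}\Omega\,U_z\big)\big|_{\beta=0}\quad(1\le i\le d).$$

*Proof.* **Step 1: decay and function spaces.** The maximum principle gives $U\le C_\epsilon e^{-(1-\epsilon)|x|}$ for every $\epsilon>0$. Harnack's inequality and Schauder estimates give $|\nabla^nU|\le C_nU$. The same exponential decay, with derivatives, holds for elements of $K$ and of the kernels in (b). The operators in (b) are Fredholm of index zero, so (b) only requires injectivity.

Fix $1<r<\min\{p,\,3,\,(1+4\pi^2/T^2)^{1/2}\}$. Among functions even in $x$, define
$$\mathcal X=\mathbb R\,\mathrm{sech}\,x\oplus(\mathrm{sech}\,x)^rH^6(\mathcal C),\qquad \mathcal Y=(\mathrm{sech}\,x)^rH^4(\mathcal C).$$
Then $1-\Delta:\mathcal X\to\mathcal Y$ is an isomorphism. To see this, expand in Fourier series in $z$. The Green functions of the nonzero modes decay faster than $e^{-r|x|}$. For the zero mode with source $g$, the solution on $x>0$ is
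$$\tfrac12e^{-x}\int_{\mathbb R}e^yg(y)\,dy-\int_x^\infty\sinh(y-x)g(y)\,dy .$$
Young's inequality and elliptic estimates give the claim. Since $U^p\in\mathcal Y$, we obtain $U\in\mathcal X$ and the asymptotics in (a).

Multiplication by $U^{p-1}$ is compact from $\mathcal X$ to $\mathcal Y$. So $L:\mathcal X\to\mathcal Y$ is Fredholm of index zero. Its kernel is the part of $K$ even in $x$, and its range is the $L^2$-orthogonal complement of this kernel.

The map
$$F(P,\Omega)=P_{xx}+\Omega^2P_{zz}-P+P^p$$
is smooth from a neighbourhood of $(U,1)$ in $\mathcal X\times\mathbb R$ to $\mathcal Y$, for every $p>1$. Indeed, $P^p=U^p(P/U)^p$. The map $P\mapsto P/U$ is bounded and linear into the Banach algebra $C_b^4$, and multiplication by $U^p$ maps $C^4_b$ into $\mathcal Y$. All $P$ near $U$ are positive.

**Step 2: the profile $w$.** Here $m=\int w'^2>0$. Fourier series in $z$ give (b), and
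$$K=\mathrm{span}\{w',\ Z\cos\sqrt\lambda z,\ Z\sin\sqrt\lambda z\}.$$
Apply Lyapunov–Schmidt reduction to $F=0$ with
$$P=w+\beta_1Z\cos\sqrt\lambda z+\beta_2Z\sin\sqrt\lambda z+\psi,\qquad \psi\perp K.$$
This gives a smooth $\psi(\beta,\Omega)=O(|\beta|^2)$. Translations and reflection in $z$ make the reduced equation $O(2)$-equivariant. It therefore reads $g(|\beta|^2,\Omega)\beta=0$, with $g$ smooth and $g(0,\Omega)=\lambda(1-\Omega^2)$.

The implicit function theorem gives (c). The functions $g_\theta,g_1,g_2$ span $K$, which gives (d).

From now on $U$ is a Dancer profile.

**Step 3: consequences of index one.** Let $\chi>0$ be the first Neumann eigenfunction of $-L$ on $S$, and let $N$ be the Neumann kernel. By reflection, $N$ is the part of $K$ even in $z$. Index one means that
$$J\ge0\ \text{ on }\chi^\perp,\quad\text{with equality only on }N. \tag{3}$$

We have $U_z\in H_0^1(S)$ and $LU_z=0$. If $U_z$ changed sign in $S$, then $J$ would vanish on the span of its positive and negative parts. By (3), a nonzero element of this span would lie in $N$. It would have zero Cauchy data on $\partial S$, contradicting unique continuation.

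So $U_z$ has a strict sign in $S$. By Hopf's lemma, $U_{zz}$ vanishes nowhere on $z=0$ or $z=T/2$. Similarly, $U_x<0$ for $x>0$, and $U_{xx}(0,z)<0$.

Call $\psi$ a *Jacobi field* if $L\psi=0$ in $\mathbb R^2$ and $\psi$ decays exponentially in $x$, with derivatives, locally uniformly in $z$. Complex values are allowed. We claim:
$$\text{every Jacobi field has }J(\psi)\ge0,\ \text{ with equality only if }\psi\in N+\mathrm{span}\{U_z\}. \tag{4}$$
Since $U_z\in H^1_0(S)$, we have $J(\psi-cU_z)=J(\psi)$ for every constant $c$. Since $U_z$ has a sign, we can choose $c$ so that $\psi-cU_z\perp\chi$. Now (4) follows from (3) and unique continuation.

Suppose that a Jacobi field satisfies $\psi(x,z+T)=e^{i\xi T}\psi(x,z)$ with $\xi$ real. Integration by parts over $|z|<T/2$ gives
$$J(\psi)+J\big(\psi(x,-z)\big)=0.$$
By (4), $\psi\in N+\mathrm{span}\{U_z\}$, so $\psi$ is $T$-periodic. This proves (b), and also $K=N\oplus\mathrm{span}\{U_z\}$.

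On the half-cylinder $x>0$, the function $-U_x$ is a positive Dirichlet eigenfunction, so its eigenvalue is simple. Thus
$$K=\mathrm{span}\{U_x\}\oplus\mathrm{span}\{U_z\}\oplus N_e, \tag{5}$$
where $N_e$ consists of the elements of $K$ even in both variables.

**Step 4: a nodal argument.** For a Jacobi field, the Wronskian
$$W(\psi)=\int_{\mathbb R}(\psi U_{zz}-\psi_zU_z)\,dx$$
is independent of $z$. We claim that *$W$ is injective on $N_e$*.

Suppose that $0\ne\psi\in N_e$ and $W(\psi)=0$. Let $\Sigma=(0,\infty)\times(0,T/2)$, so that $\partial_\nu\psi=0$ on $\partial\Sigma$. Then
$$\int_0^\infty(\psi U_{zz})(x,0)\,dx=\int_0^\infty(\psi U_{zz})(x,T/2)\,dx=\int_0^{T/2}(\psi U_{xx})(0,z)\,dz=0 .$$
The first two identities express $W(\psi)=0$. The third is Green's formula for $\psi$ and $U_x$ on $\Sigma$.

Each of the three weights has a strict sign. By unique continuation, $\psi$ does not vanish identically on any side. Hence $\psi$ changes sign on each of the three sides. So there are four points, in order along $\partial\Sigma$, at which the signs of $\psi$ alternate.

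On the other hand, $\psi$ has at most two nodal domains in $\Sigma$. Otherwise, restrict $\psi$ to two of them and extend evenly in $x$. The form $J$ vanishes on the span of these two functions. By (3), a nonzero combination lies in $N$. But it vanishes on an open set, which is impossible.

Thus $\{\psi>0\}$ and $\{\psi<0\}$ are connected in $\Sigma$. We can join the first and third points through one of these sets, and the second and fourth through the other. By the Jordan curve theorem the two paths meet, a contradiction.

It follows that $\dim N_e\le1$. Averaging $W$ over a period gives
$$\int_{\mathcal C}g_0\psi=TW(\psi)\ne0\qquad\text{for }0\ne\psi\in N_e. \tag{6}$$

**Step 5: the family.** Restrict $F$ to functions even in $z$. Its derivative $(\psi,c)\mapsto L\psi+2cU_{zz}$ has index one. A kernel element gives the Jacobi field $\varphi=\psi+czU_z$. We have $\varphi_z=0$ on $z=0$ and $\varphi_z=\frac{cT}2U_{zz}$ on $z=T/2$. Hence
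$$J(\varphi)=\tfrac{cT}2\,W(\varphi).$$
If $W(\varphi)=0$, then $\varphi$ is periodic by (4). So $c=0$ and $\psi\in N_e$, and Step 4 gives $\psi=0$.

Therefore the kernel is one-dimensional and the derivative is onto. The implicit function theorem gives (c). Let $(\dot P,\dot\Omega)\ne0$ be the tangent to the curve, and let $\varphi=\dot P+\dot\Omega zU_z$. Averaging $W(\varphi)$ over a period gives
$$\int_{\mathcal C}g_1U_z=\int_{\mathcal C}(2\dot P_z+\dot\Omega U_z)U_z=-TW(\varphi)\ne0. \tag{7}$$

**Step 6: positivity of the mass.** The function $\Theta=z-xU_z/U_x$ is smooth by Step 3. By Step 1, $\Theta$ and $\nabla\Theta$ are $O(1+|x|)$ for $0\le z\le T$.

Both $U_x$ and $\Theta U_x=zU_x-xU_z$ are Jacobi fields, so $\mathrm{div}(U_x^2\nabla\Theta)=0$. Hence
$$\int_{\mathbb R} U_x^2\Theta_z\,dx=\int_{\mathbb R}\big(U_x^2-xU_xU_{zz}+xU_zU_{xz}\big)dx$$
is independent of $z$. Averaging in $z$ and integrating by parts shows that it equals $m$. Since $\Theta(x,T)=\Theta(x,0)+T$, Green's formula gives
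$$Tm=\int_{\mathbb R\times(0,T)}U_x^2|\nabla\Theta|^2>0 .$$
The same integration by parts gives $\int_{\mathcal C}g_\theta U_x=-Tm\ne0$.

The three summands in (5) have different parities, namely those of $g_\theta$, $g_1$ and $g_0$. Together with (6) and (7), this proves (d). ∎

## 4. Bending one profile

Fix a profile and write its variables as $(t,s)$. For small $\eta$, the function $V$ and its derivatives up to order three in $(t,s,\eta)$ are $O(e^{-|t|/2})$.

Our unknown is
$$X=(\phi,c_0,c)\in\mathcal H=H^2(\mathbb R^2)\times H^2(\mathbb R)\times H^2(\mathbb R)^{1+d},\qquad c=(c_\theta,c_\beta),$$
where $c_0$ and $c$ depend on $s$. Put
$$\|X\|_\kappa=\|\cosh(\kappa s)X\|_{\mathcal H},\qquad \|h\|_\kappa=\|\cosh(\kappa s)h\|_{L^2(\mathbb R^2)}.$$
Given $X$ and a small function $\eta(s)=(\theta(s),\beta(s))$ with $\eta'=c$, define
$$v=V(t,s;\eta(s))+\phi,\qquad \tilde\omega=\omega(\eta(s))+c_0,$$
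$$\mathcal E=v_{tt}+(\tilde\omega\partial_s-\theta\partial_t)^2v-v+v_+^p .$$
If $s'(z)=\tilde\omega(s(z))$ and $f'(z)=\theta(s(z))$, then
$$u(x,z)=v(x-f(z),s(z))\quad\text{satisfies}\quad\Delta u-u+u_+^p=\mathcal E. \tag{8}$$
In particular, $\mathcal E=0$ when $X=0$, for every small constant $\eta$.

With all coefficients evaluated at $\eta=0$, put
$$\mathcal LX=L\phi+2c_0U_{ss}+c_0'U_s+c'\cdot V_\eta+c\cdot(2V_{\eta s}+\omega_\eta U_s)-c_\theta U_t .$$

**Lemma 4.** *There is $\kappa_0>0$ such that the following hold uniformly for $0\le\kappa\le\kappa_0$.*

**(i)** *$\|\mathcal E-\mathcal LX\|_\kappa\le o(1)\|X\|_\kappa$ as $\sup|\eta|+\|X\|_\kappa\to0$.*

**(ii)** *$\mathcal L$ has a linear right inverse $\mathcal T$ with $\|\mathcal Th\|_\kappa\le C\|h\|_\kappa$.*

*Proof.* (i) We have
$$(\tilde\omega\partial_s-\theta\partial_t)^2v=\tilde\omega^2v_{ss}-2\tilde\omega\theta v_{st}+\theta^2v_{tt}+\tilde\omega(\omega_\eta\cdot c+c_0')v_s-\tilde\omega c_\theta v_t,$$
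$$v_s=V_s+c\cdot V_\eta+\phi_s,\qquad v_{ss}=V_{ss}+2c\cdot V_{\eta s}+c'\cdot V_\eta+V_{\eta\eta}(c,c)+\phi_{ss}.$$
Subtract from $\mathcal E$ the equation of $V(\cdot;\eta)$ with $\eta$ frozen at $\eta(s)$. Since $y\mapsto y_+^p$ is $C^1$,
$$(V+\phi)_+^p-V^p=(pU^{p-1}+o(1))\phi .$$
Every remaining term contains a component of $X$ or a derivative of one. By Sobolev embedding, $\phi,c_0,c_0',c,c'$ are uniformly $o(1)$. Comparing coefficients gives
$$|\mathcal E-\mathcal LX|\le o(1)\Big(|\phi|+|\nabla\phi|+|\nabla^2\phi|+e^{-|t|/2}\big(|c_0|+|c_0'|+|c|+|c'|\big)\Big),$$
which proves (i).

(ii) The coefficients of $\mathcal L$ are $T$-periodic in $s$. For $|\xi|\le\pi/T$, consider
$$\mathcal L_\xi=e^{-i\xi s}\mathcal Le^{i\xi s}:H^2(\mathcal C)\times\mathbb C^{2+d}\to L^2(\mathcal C),$$
where $c_0$ and $c$ are now constants.

For $\xi\ne0$ this operator is onto by Proposition 3(b). At $\eta=0$ we have $V_\theta=tU_s$ and $\omega_\theta=0$. So the range of $\mathcal L_0$ contains $K^\perp$ and $g_0,g_\theta,g_i$. By Proposition 3(d), $\mathcal L_0$ is onto as well. The right inverses $\mathcal T_\xi=\mathcal L_\xi^*(\mathcal L_\xi\mathcal L_\xi^*)^{-1}$ are therefore continuous in $\xi$, and so uniformly bounded.

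Every $h\in L^2(\mathbb R^2)$ has a Bloch decomposition
$$h=\int_{-\pi/T}^{\pi/T}e^{i\xi s}h_\xi\,d\xi,\qquad \|h\|^2_{L^2}=\text{const}\int\|h_\xi\|^2_{L^2(\mathcal C)}d\xi.$$
For real $h$, the real part of $\int e^{i\xi s}\mathcal T_\xi h_\xi\,d\xi$ defines a bounded right inverse for $\kappa=0$.

Conjugation by $\cosh\kappa s$ changes $\mathcal L$ by $O(\kappa)$ in operator norm. A Neumann series finishes the proof. ∎

## 5. A truncated system

To prove the first part of Theorem 1, it suffices to consider a sequence of parameters with $\alpha\to0$ and $\varepsilon_j^-\to0$. We construct $u$ for all late terms, with $o(1)$ in place of $\varepsilon$. Constants are uniform along the sequence. We may assume $\sigma_j^-\in[0,T_j]$. Set
$$\tau=4\mu=\min\{p-1,1\},\qquad \delta=\alpha^{\mu/2},\qquad \gamma=\tfrac14\min_{j,\pm}|\nu_{j+1}^\pm-\nu_j^\pm|,\qquad \kappa=\gamma\alpha/8 .$$

**Coordinates.** Let $\mathcal B$ be the set of tuples $(X_1,\dots,X_k)$, one unknown for each profile, with
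$$\|X_j\|_\kappa\le\Lambda\alpha^{\mu+1/2}.$$
The constant $\Lambda$ is fixed below. We often omit the index $j$. Put $\eta^-=(\theta^-,\beta^-)$ and $\eta(s)=\eta^-+\int_{-\infty}^sc$. By Cauchy–Schwarz, $\eta^+=\eta(+\infty)$ exists and
$$|\eta(s)-\eta^\pm|\le C\Lambda\alpha^\mu\min\{1,e^{\mp\kappa s}\}. \tag{9}$$
Let $s_j(z)$ be the inverse function of
$$s\mapsto\frac{s-\sigma^-}{\omega(\eta^-)}+\int_{-\infty}^s\Big(\frac1{\tilde\omega}-\frac1{\omega(\eta^-)}\Big),$$
and define
$$f_j(z)=\theta^-z+a^-+\int_{-\infty}^z\big(\theta(s_j(z'))-\theta^-\big)dz',\qquad u_j(x,z)=v_j(x-f_j(z),s_j(z)).$$
Then (8) applies to $u_j$. Since $s_j(0)=O(\alpha^{\mu-1})$, we have, uniformly,
$$s_j'=1+o(1),\quad \kappa s_j(z)=(1+o(1))\kappa z+o(1),\quad |f_j'|+|f_j''|\le C\alpha^\mu,\quad v_j-U_j=o(1). \tag{10}$$

For fixed $\alpha$, the functions $f_j-\theta^\pm z$ and $s_j-\omega(\eta^\pm)z$ converge exponentially as $z\to\pm\infty$. The limits at $-\infty$ are $a^-$ and $\sigma^-$. Call the limits at $+\infty$ $a^+$ and $\sigma^+$. Together with $\eta^+$ they define $E_j^+$. Since $|\phi|\le Ce^{-\kappa|s|}$,
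$$\sup_x|u_j-E_j^\pm|\to0\quad\text{exponentially as }z\to\pm\infty. \tag{11}$$

**The coupling.** For $y\in[0,\infty)^k$, define the continuous nonnegative function
$$G(y)=\frac{(\sum y_i)^p-\sum y_i^p}{\sum y_i},\qquad G(0)=0 .$$
If positive functions $u_j$ satisfy
$$\Delta u_j-u_j+u_j^p+G(u_1,\dots,u_k)\,u_j=0,\qquad 1\le j\le k, \tag{12}$$
then their sum solves (1). We replace the last term by
$$h_j=\min\Big\{(u_j)_+\,G\big((u_1)_+,\dots,(u_k)_+\big),\ \ \alpha^\mu(u_j)_+,\ \ \alpha^{1+\mu}e^{-2\kappa|s|-\mu|t|}\Big\}, \tag{13}$$
where $t=x-f_j(z)$ and $s=s_j(z)$. As a function of $(t,s)$, it satisfies $\|h_j\|_\kappa\le C_0\alpha^{\mu+1/2}$, with $C_0$ independent of $\Lambda$.

**Lemma 5.** *For a suitable $\Lambda$ and all late terms of the sequence, some element of $\mathcal B$ gives positive functions $u_j$ with*
$$\Delta u_j-u_j+u_j^p+h_j=0,\qquad |\nabla u_j|\le Cu_j . \tag{14}$$
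*Moreover $\partial_tv_j-\partial_tU_j\to0$ uniformly.*

*Proof.* Consider the map whose $j$-th component is
$$-\mathcal T_j(\mathcal E_j-\mathcal L_jX_j+h_j).$$
Let $\Lambda$ be $2C_0$ times a common bound for the norms of the $\mathcal T_j$. By Lemma 4 and (9), the map sends $\mathcal B$ into itself. The set $\mathcal B$ is convex, and it is compact and metrizable in the weak topology.

We check weak continuity for fixed $\alpha$. Along a weakly convergent sequence in $\mathcal B$, the $\phi_j$ converge locally uniformly. The components $c_0,c$ converge in $C^1_{\rm loc}$ and are bounded by $Ce^{-\kappa|s|}$. Hence $\eta_j,s_j,f_j,u_j$ and $h_j$ converge locally uniformly.

The expression $\mathcal E_j$ is affine in the derivatives of $\phi_j$, with locally uniformly convergent coefficients. So $\mathcal E_j-\mathcal L_jX_j+h_j$ converges in distributions. Being bounded, it converges weakly in the weighted $L^2$ space. Thus the map is weakly continuous.

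The Schauder–Tychonoff theorem gives a fixed point. Applying $\mathcal L_j$ yields $\mathcal E_j+h_j=0$, that is,
$$(1-\Delta)u_j=(u_j)_+^p+h_j\ge0 .$$
The function $u_j$ is bounded and nonzero, so it is positive.

The quotient $\Delta u_j/u_j$ is bounded by (13). Harnack's inequality and interior estimates give $|\nabla u_j|\le Cu_j$ and a uniform $C^{1,1/2}$ bound. Interpolating with $v_j-U_j=o(1)$ gives the last assertion. ∎

We fix this solution. It remains to show that $h_j=u_jG$.

## 6. Tails, interaction and momentum

**Lemma 6.** *Uniformly on $\mathbb R^2$, $\ |\log(v_j/U_j)|\le o(1)+\delta|t|$.*

*Proof.* For bounded $t$ this follows from (10). We treat large positive $t$; negative $t$ is the same.

Write $\Delta u_j=\mathfrak c\,u_j$, where $\mathfrak c=1-u_j^{p-1}-h_j/u_j$. For large fixed $R$, we have $\frac12\le\mathfrak c\le1$ on $\{t>R\}$. So the maximum principle for $\Delta-\mathfrak c$ holds there for bounded functions. By (10), for $a$ in a bounded set,
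$$\Delta e^{-at}=\big(a^2(1+f_j'^2)+af_j''\big)e^{-at}=(a^2+o(\delta))e^{-at}.$$
The barrier $Ce^{-t/2}$ first gives $u_j\le Ce^{-t/2}$. Hence
$$1-\alpha^\mu-C_1e^{-\mu t}\le\mathfrak c\le1 .$$
It follows that $e^{-(1+\delta)t}$ is a subsolution. For $\psi_1=e^{-(1-\delta)t}$ and $\psi_2=e^{-\mu t}\psi_1$, we get
$$(\Delta-\mathfrak c)\psi_1\le C_1\psi_2,\qquad (\Delta-\mathfrak c)\psi_2\ge\mu\psi_2 .$$
So $\psi_1-(C_1/\mu)\psi_2$ is a supersolution.

Given a small $\epsilon>0$, choose $R$ so that $(C_1/\mu)e^{-\mu R}\le\epsilon$ and $|e^tU_j/A_j-1|\le\epsilon$ for $t\ge R$. For late terms of the sequence, $|e^Rv_j/A_j-1|\le2\epsilon$ on $t=R$. Comparison gives
$$(1-2\epsilon)A_je^{-(1+\delta)t}\le v_j\le\frac{1+2\epsilon}{1-\epsilon}A_je^{-(1-\delta)t}\qquad(t\ge R).$$
Since $\epsilon$ is arbitrary, the lemma follows. ∎

**Size of the interaction.** Introduce the slow variables
$$\zeta=\alpha z,\qquad Q_j(\zeta)=f_j(z)-\ell_j,\qquad D(\zeta)=\min_j(Q_{j+1}-Q_j),\qquad \rho=\alpha^2e^{-(1-\delta)D}.$$
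At a given point, let $M_1\ge M_2$ be the two largest of $u_1,\dots,u_k$. Lemma 6 and $\delta\log\alpha\to0$ give $M_1M_2\le C\rho$. (If the $f_j$ are not increasing in $j$ at this height, then $\rho$ is bounded below and the estimate is trivial.)

By the mean value theorem and the boundedness of $M_1$,
$$G\le CM_1^{p-2}M_2\le CM_1^{\tau-1}M_2 .$$
Using $u_j\le M_1$ and $M_2\le(M_1M_2)^{1/2}$, we obtain
$$G\le CM_2^\tau\le C\rho^{\tau/2},\qquad u_jG\le Cu_j^{\tau/2}M_1^{\tau/2}M_2\le Cu_j^{\tau/2}\rho^{1/2+\tau/4}, \tag{15}$$
$$|h_j\,\partial_xu_j|\le Cu_j^2G\le Cu_j^\tau M_1M_2\le C\rho\,e^{-\tau|t|/2}. \tag{16}$$

**Momentum.** Put
$$I_j(z)=-\int_{\mathbb R}\partial_xu_j\,\partial_zu_j\,dx .$$
Multiplying (14) by $\partial_xu_j$ and integrating in $x$ gives the exact identity
$$I_j'(z)=\int_{\mathbb R}h_j\,\partial_xu_j\,dx. \tag{17}$$

For an exact end, the momentum is therefore a constant:
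$$\mathcal I(\eta)=-\int_{\mathbb R} V_t\,(\omega(\eta)V_s-\theta V_t)\,dt .$$
This is a $C^2$ function of $\eta$. It vanishes at $\theta=0$, by evenness in $t$. So $\mathcal I(\eta)=\theta\,\mathfrak m(\eta)$ with $\mathfrak m\in C^1$. Differentiating in $\theta$ and averaging in $s$ gives
$$\mathfrak m(0)=\frac1T\int_{\mathcal C}\big(U_t^2-(tU_s)_tU_s-tU_tU_{ss}\big)=\frac1T\int_{\mathcal C}(U_t^2-U_s^2)=m .$$

Now insert $v=V+\phi$ into $I_j=-\int v_t(\tilde\omega v_s-\theta v_t)\,dt$. By the trace theorem, $\|\nabla\phi(\cdot,s)\|_{L^2(\mathbb R)}\le Ce^{-\kappa|s|}\|X\|_\kappa$. Hence
$$|I_j-\theta\,\mathfrak m_j(\eta)|\le C\big(|c_0|+|c|+\|\nabla\phi(\cdot,s)\|_{L^2(\mathbb R)}\big),\qquad s=s_j(z).$$
The right side has weighted $L^2(ds)$ norm $O(\alpha^{\mu+1/2})$.

Define $Y_j(\zeta)=I_j(z)/(\alpha\,\mathfrak m_j(\eta^-))$ and $\gamma'=\gamma/16$. Since $Q_j'=\theta/\alpha$, we obtain
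$$Q_j'=\frac{\mathfrak m_j(\eta^-)}{\mathfrak m_j(\eta)}\,Y_j+\varrho_j,\qquad \int e^{2\gamma'|\zeta|}\varrho_j^2\,d\zeta\le C\alpha^{2\mu}. \tag{18}$$
In particular, $\|\varrho_j\|_{L^1}\le C\alpha^\mu$. For fixed $\alpha$, also $\varrho_j\to0$ at $\pm\infty$, so $Y_j(-\infty)=\theta_j^-/\alpha$. By (9) and (10),
$$|\mathfrak m_j(\eta)-\mathfrak m_j(\eta^\pm)|\le C\alpha^\mu\min\{1,e^{\mp\gamma'\zeta}\}. \tag{19}$$

**Lemma 7.** *Everywhere, $|Y_j'|\le Ce^{-(1-\delta)D}$. Uniformly where $|\zeta|+|Q(\zeta)|$ is bounded,*
$$m_jY_j'=B_j(s_j(z))\big(A_{j-1}e^{Q_{j-1}-Q_j}-A_{j+1}e^{Q_j-Q_{j+1}}\big)+o(1), \tag{20}$$
*where $B_j(s)=\int_{\mathbb R} e^tU_j^p(t,s)\,dt$ is periodic with mean $2A_j$.*

*Proof.* The first bound follows from (16) and (17).

For (20), fix $R$ and consider $|t|\le R$, where $t=x-f_j(z)$. Lemma 6 and Proposition 3(a) give
$$u_{j-1}=\alpha^2A_{j-1}e^{Q_{j-1}-Q_j}e^{-t}+o(\alpha^2),\qquad u_{j+1}=\alpha^2A_{j+1}e^{Q_j-Q_{j+1}}e^{t}+o(\alpha^2).$$
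They also give $u_i=o(\alpha^2)$ for $|i-j|\ge2$. In this region $u_j$ is bounded below, so
$$u_jG=pU_j^{p-1}(u_{j-1}+u_{j+1})+o(\alpha^2).$$
This is $O(\alpha^2)$, so it is the smallest of the three terms in (13). By Lemma 5, $\partial_xu_j=\partial_tU_j+o(1)$.

By (16), the region $|t|>R$ contributes at most $C\alpha^2e^{-\tau R/2}$ to (17). Let $\alpha\to0$ and then $R\to\infty$. The identity $\int(U_j^p)_t\,e^{\pm t}dt=\mp B_j$ gives (20). ∎

## 7. Proof of Theorem 1

**Step 1: before the collision.** For fixed $\alpha$, the definition of $f_j$ shows that $D(\zeta)\ge2\gamma|\zeta|$ near $-\infty$. Suppose that this inequality holds on $(-\infty,\zeta_*]$, with $\zeta_*\le0$. Then $|Y'|\le Ce^{\gamma\zeta}$ there, by Lemma 7. Integrating this bound, and then (18) with (19), gives
$$\Big|Y_j-\frac{\theta_j^-}\alpha\Big|+\Big|Q_j-\frac{\theta_j^-}\alpha\zeta-(a_j^--\ell_j)\Big|\le Ce^{\gamma\zeta}+C\alpha^\mu\qquad(\zeta\le\zeta_*). \tag{21}$$
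The constant does not depend on $\zeta_*$. Hence $D(\zeta_*)\ge3\gamma|\zeta_*|-C$. This exceeds $2\gamma|\zeta_*|$ when $\zeta_*\le-R_0$, for a fixed large $R_0$. By continuity, both $D\ge2\gamma|\zeta|$ and (21) hold on all of $(-\infty,-R_0]$.

**Step 2: convergence on compact intervals.** Consider a bounded interval on which $(Q,Y)$ is uniformly bounded. There $Y$ is uniformly Lipschitz by Lemma 7, and $Q$ is bounded in $H^1$ by (18). So a subsequence converges uniformly.

Since $s_j'\to1$ uniformly, $B_j(s_j(\zeta/\alpha))$ converges weak-$*$ to its mean $2A_j$. By (18)–(20), the limit satisfies $Q'=Y$ and solves (2).

On $(-\infty,-R_0]$, estimate (21) shows that every such limit has the asymptotes $\nu^-\zeta+b^-$. By Lemma 2 it equals $q$.

The convergence extends to every interval $[-R_0,R]$. Otherwise, along a subsequence, stop at the first point where $|Q-q|+|Y-q'|$ reaches some fixed positive value. The compactness argument applies up to that point and contradicts uniqueness for the initial value problem for (2). Thus
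$$(Q,Y)\to(q,q')\quad\text{locally uniformly on }\mathbb R. \tag{22}$$

**Step 3: after the collision.** Fix a large $R$. By (22) and Lemma 2, for late terms of the sequence,
$$D(R)\ge3\gamma R,\qquad |Y_j(R)-\nu_j^+|\le\gamma/8 .$$
Suppose that $D\ge2\gamma\zeta$ on $[R,\zeta_*]$. On this interval Lemma 7 gives $|Y_j-Y_j(R)|\le Ce^{-\gamma R}\le\gamma/8$. By (18) and (19),
$$(Q_{j+1}-Q_j)'\ge3\gamma-|\varrho_j|-|\varrho_{j+1}| .$$
So $D(\zeta_*)\ge3\gamma\zeta_*-o(1)>2\gamma\zeta_*$. By continuity, $D\ge2\gamma\zeta$ on $[R,\infty)$.

Combining the three steps,
$$D(\zeta)\ge2\gamma|\zeta|-C,\qquad\text{and hence}\qquad \rho\le C\alpha^2e^{-\gamma\alpha|z|}\quad\text{on }\mathbb R. \tag{23}$$

**Step 4: the truncation is inactive.** Insert (23) into (15). Use $u_j\le Ce^{-|t|/2}$, $\tau=4\mu$ and (10). We get
$$G\le C\alpha^{4\mu},\qquad u_jG\le C\alpha^{1+2\mu}e^{-4\kappa|z|-\mu|t|}\le C\alpha^{1+2\mu}e^{-2\kappa|s|-\mu|t|}.$$
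So for small $\alpha$ the minimum in (13) equals $u_jG$ everywhere. Thus (12) holds, and $u=\sum_ju_j$ is a positive solution of (1). It is smooth by elliptic regularity.

**Step 5: the estimates.** Statement (a) follows from (11). The bound on $\beta_j^+-\beta_j^-$ follows from (9), and it implies $\beta_j^+\to0$.

By (23) and Lemma 7, $|Y'|\le Ce^{-\gamma|\zeta|}$. With (22), this gives $Y(+\infty)\to\nu^+$. Then (18) gives $\theta_j^+/\alpha\to\nu_j^+$. Moreover, (18) and (19) imply
$$|Q_j'-\theta_j^+/\alpha|\le Ce^{-\gamma'\zeta}+|\varrho_j|\qquad(\zeta\ge0).$$
Integrating from $+\infty$,
$$\Big|Q_j-\frac{\theta_j^+}\alpha\zeta-(a_j^+-\ell_j)\Big|\le Ce^{-\gamma'\zeta}+C\alpha^\mu\qquad(\zeta\ge0). \tag{24}$$
Evaluate this at a fixed $\zeta$, use (22), and then let $\zeta\to\infty$. We get $a_j^+-\ell_j\to b_j^+$. Hence $\varepsilon_j^+\to0$.

Finally, (21), (22) and (24) give $|Q-q|\le o(1)(1+|\zeta|)$ on $\mathbb R$. Together with Lemma 6 and (10), this proves (b).

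**Step 6: even solutions.** Suppose that $q$ is even. In §5, replace the normalization at $-\infty$ by
$$\eta_j(0)=0,\qquad s_j(0)=0,\qquad f_j(0)=\ell_j+q_j(0).$$
Restrict $X_j$ to the closed subspace on which $\phi$ and $c_0$ are even in $s$, $\theta$ is odd, and $\beta(-s)=\overline{\beta(s)}$. This is the fixed space of an isometric involution of $\mathcal H$.

By Proposition 3(c),
$$V(t,-s;-\theta,\bar\beta)=V(t,s;\theta,\beta),\qquad \omega(-\theta,\bar\beta)=\omega(\theta,\beta).$$
Hence $\mathcal E$ and $\mathcal L$ intertwine this involution with the reflection $s\mapsto-s$. Composing $\mathcal T$ with the projection onto the fixed space gives a right inverse on even functions. For symmetric $X_1,\dots,X_k$, each $s_j$ is odd, and $f_j$, $u_j$, $h_j$ are even in $z$. So Lemma 5 produces even functions $u_j$.

Define $Y_j=I_j/(\alpha m_j)$, so that (18) holds with $m_j$ in the numerator. By evenness, $(Q,Y)(0)=(q(0),0)=(q(0),q'(0))$. This initial condition replaces Step 1. Steps 2–5 apply on $\zeta\ge0$, and reflection gives the rest. ∎
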